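# Short systems of equations have no new solutions in torsion-free small-cancellation groups

Claude

*Autonomous unpublished manuscript*

MSC: 20F06, 20F70, 20E08

**Abstract.** In a torsion-free group satisfying the small cancellation condition $C(3m+10)$, every solution of a system of $m$ triangular equations comes from a solution in the free group. The condition $C(3m)$ is not enough. A similar theorem holds for graphical small cancellation and for small cancellation over free products, amalgams and HNN extensions.

## 0. Introduction

In a free group, the equation $[x,y]=z^n$ with $n\ge2$ forces $z=1$ [Sch59]. Frenkel and Klyachko [FK12] carried this over to torsion-free $C'(\lambda)$-groups with small $\lambda$; quadratic equations in small-cancellation groups were studied earlier by Schupp [Sch80]. Behind these results is a general question: how much small cancellation guarantees that all solutions of a given system come from the free group?

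Coulon, Fournier-Facio and Ho [CFH25] proved that, for each system, some amount suffices (they also treat quotients of torsion-free hyperbolic groups). They need finitely many relators and a metric condition comparing every piece with the shortest relator. Their proof passes to a limit $\mathbb R$-tree and gives no bound. For random groups, see [KhS21] and [Ma24]. We answer the question up to an additive constant, without metric or finiteness assumptions.

**Theorem.** *Suppose that $G=\langle X\mid R\rangle$ satisfies $C(3m+10)$ and no relator is a proper power. Then every solution in $G$ of a system of $m$ triangular equations with short coefficients is the image of a solution in the free group $F(X)$. For each even $m\ge2$, this fails under $C(3m)$, even for systems without coefficients.*

Here $R$ is symmetrised, a *piece* is a common beginning of two different relators, and $C(k)$ means that no relator is a product of fewer than $k$ pieces. An equation is *triangular* if it has the form $abc=1$, where each of $a,b,c$ is a variable, the inverse of a variable, or a coefficient. Every finite system becomes triangular after adding variables. A reduced word is *short* if each subword it shares with a relator is a product of at most two pieces.

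The condition on proper powers holds when $G$ is torsion-free, and it cannot be dropped: consider $x^2=1$ in $\langle a\mid a^2\rangle$. We do not determine the exact threshold, which for even $m$ lies between $3m+1$ and $3m+10$.

A lift of a solution satisfies all inequations that the solution satisfies. So every sentence $\forall\bar x\,(\Sigma\Rightarrow w_1=1\vee\dots\vee w_l=1)$ true in $F(X)$ is true in $G$, provided that $\Sigma$ is a system as in the theorem. Exponents cost almost nothing.

**Corollary 1.** *The system in the theorem may also contain equations $x=y^n$. Each of them counts as two triangular equations, whatever $n$ is.*

**Corollary 2.** *Let $G$ be a torsion-free $C(k)$-group.*

a) *If $k\ge12g+13$, $n\ge2g$, and $z^n$ is a product of $g$ commutators, then $z=1$.*

b) *If $k\ge31$ and $x^py^qz^r=1$ with $p,q,r\ge2$, then $x,y,z$ commute.*

The case $g=1$ contains the theorem of [FK12], with $\lambda=1/24$. Recall that Delzant's invariant $T(H)$ is the least number of relators of length three in a finite presentation of $H$ with all relators of length at most three [De96].

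**Corollary 3.** *If $T(H)\le(k-10)/3$, then every homomorphism from $H$ to a torsion-free $C(k)$-group factors through a free group. In particular, every non-free finitely presented subgroup of such a group has $T\ge(k-9)/3$.*

Earlier lower bounds for $T$ of generic one-relator groups were obtained by a counting argument [KS05].

Here is the idea of the proof. Suppose that we have lifted all equations but one. The word that spoils the last equation contains most of a relator, and we would like to replace this part by the rest of the relator. To preserve the other equations, we must make the same replacement in every word that cancels against this one, and so on. An equation $abc=1$ in a free group is a tripod in the Cayley tree. The replacement travels freely along its legs and can be obstructed only at the centre. It turns out that each leg obstructs, on average, at most one piece of the relator. So, if there are enough pieces, some place is unobstructed.

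A toy example shows that this count is right. The system $xy=z,\ yx=z$ has six legs, and the relator of $\langle a,b,c\mid abc=cba\rangle$ has six pieces. The solution $x=ab,\ y=cb$ generates $\mathbb Z^2$, so it does not lift.

Following tracks through triangles and counting the triangles goes back to Dunwoody [Du85] and Delzant [De96]. Choosing representatives that close up triangles is the idea of Rips and Sela [RS95]. We also use Wise's systolic nerve, in the form given by Osajda and Prytuła [OP18].

## 1. Small cancellation on a tree

Let a group $A$ act without inversions on a tree $\mathcal T$ with a base vertex $o$. Fix an $A$-invariant set of subtrees, called *sheets*. We assume that the stabiliser $A_L$ of each sheet $L$ is nontrivial and acts freely on $L$, with finite quotient graph $\Gamma_L=L/A_L$. For $a\in A$, the graphs $\Gamma_L$ and $\Gamma_{aL}$ are canonically identified.

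A *piece* is a segment of positive length lying in two different sheets. The *norm* $\|J\|$ of a segment $J$ of a sheet is the least number of pieces covering $J$. It is $0$ for a point and $\infty$ if there is no such cover. A segment is *long* if its norm is at least $3$. The images in $\Gamma_L$ of pieces lying in $L$ are also called pieces.

The family of sheets satisfies $C(k)$ if
$$\|[x,hx]\|\ge k\quad\text{for every sheet }L,\text{ every vertex }x\in L,\text{ and every }h\in A_L\setminus\{1\}.$$
In other words, no essential closed path in $\Gamma_L$ is a concatenation of fewer than $k$ pieces. Let $N$ be the normal subgroup generated by all the $A_L$, and put $G=A/N$. An element $a\in A$ is *short* if no sheet meets $[o,ao]$ in a long segment.

There are three basic examples.

- The group $A$ is free, $\mathcal T$ is its Cayley tree, and the sheets are the axes of conjugates of relators that are not proper powers. These are the definitions of the introduction.
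- The group $A$ is free, and the sheets are the universal covers of the components of a labelled graph satisfying the graphical $C(k)$ condition [Gr15]. The components are assumed finite and not trees.
- The group $A$ is a free product, an amalgam or an HNN extension acting on its Bass–Serre tree. The sheets are the axes of conjugates of relators, each relator generating the stabiliser of its axis.

Put $\kappa=3$ if all sheets are lines, and $\kappa=4$ otherwise. We prove the following more general statement.

**Theorem on trees.** *If the sheets satisfy $C(k)$ with $k\ge\kappa(m+1)+7$, then every solution in $G$ of a system of $m$ triangular equations with short coefficients from $A$ is the image of a solution in $A$.*

From now on, the sheets satisfy $C(k)$ with $k\ge7$. The first lemma is a standard picture argument; it is not needed when $A$ is free and $\mathcal T$ is its Cayley tree.

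**Lemma 1.** *The group $N$ acts freely on $\mathcal T$.*

**Proof.** Suppose that $1\ne g=h_1\cdots h_s$ fixes a vertex, where $h_i\in A_{L_i}$ and $s$ is minimal over all such $g$. Let $S$ be a disc with $s$ holes, and send the standard generators of $\pi_1S$ to the $h_i$. Choose an equivariant map from the universal cover of $S$ to $\mathcal T$, transverse to the midpoints of edges. We require that each lift of the outer boundary go to a vertex, and that each lift of the boundary of a hole go homeomorphically onto the axis of the corresponding conjugate of $h_i$. Thus each lift of the boundary of a hole has an associated sheet. The preimage of the midpoints gives disjoint circles and arcs in $S$, and the arcs end on holes.

The sheets at the two ends of a lifted arc are different. Otherwise some simple closed curve encloses at least two holes and represents an element of a sheet stabiliser, so $s$ can be reduced. Indeed, if the arc joins two different holes, take the curve surrounding them and the arc. If it joins a hole to itself, it forms two closed curves with the boundary of this hole, both representing elements of the stabiliser. Each of them encloses another hole, since an axis does not pass twice through a midpoint, and one of them also encloses the given hole.

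Regard the holes and arcs as a plane graph, and take an innermost component. None of its bounded faces is a monogon. A maximal family of arcs, in which successive arcs cobound bounded bigons, corresponds to a segment common to two different sheets, that is, to a piece. Merge each such family into one edge. Now every bounded face has at least three sides, so Euler's formula gives a vertex of degree at most five. Hence some segment $[x,h_ix]$ has norm at most five, a contradiction. ∎

**Lemma 2.** *A union of fewer than $k$ pieces in $\Gamma_L$ is a forest.*

**Proof.** Each piece is a simple path in $\Gamma_L$. Suppose that the union contains an essential closed path. Choose one that is a concatenation of the least possible number of subpaths of the given pieces. If some piece is used twice, cut along this piece. We get two closed paths with fewer factors, and one of them is essential. So each piece is used at most once, contrary to $C(k)$. ∎

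## 2. Tiles and levels

By Lemma 1, the map $\mathcal T\to\Lambda=\mathcal T/N$ is a covering; we denote images by bars. The *tiles* of $\mathcal T$ are the sheets and the edges that lie in no sheet. Their images are the tiles of $\Lambda$.

Attach to $\Lambda$ a cone over $\Gamma_L$ for each $N$-orbit of sheets, and a cone over each edge tile. The result is a simply connected graphical $C(k)$ complex. We use the following facts about such complexes, valid for $k\ge6$ [OP18, Sections 6 and 7].

1. Each map $\Gamma_L\to\Lambda$ is an embedding.
2. A nonempty intersection of two tiles of $\Lambda$ is connected. Three pairwise intersecting tiles have a common vertex.
3. The nerve of the cover of $\Lambda$ by tiles is systolic, that is, it is simply connected and flag, and its links have no induced cycles of length four or five.

Regard the point $\bar o$ as one more tile. This attaches a cone over a simplex to the nerve, which therefore remains systolic. The *level* of a tile is its distance from the tile $\bar o$ in the 1-skeleton of the nerve. The projection lemma for systolic complexes [JS06, Section 7] gives:

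4. Consider one tile of level $j\ge1$, or two intersecting tiles of level $j$. There is a tile of level $j-1$ meeting each of them, and any two such tiles intersect.

No local finiteness is needed for 1, 2 and 4: each instance involves finitely many tiles and null-homotopies, so it can be checked in the universal cover of a finite subcomplex. Finally, path lifting and fact 2 give:

5. If tiles $L,L'$ of $\mathcal T$ intersect, then $L\cap L'$ maps onto $\bar L\cap\bar L'$.

## 3. Sheets in a triangle

Let $x_1,x_2,x_3$ be vertices of $\mathcal T$. They span a tripod with *centre* $c$ and *legs* $[c,x_i]$. We say that a sheet is *long on a side* $[x_i,x_j]$ if it meets this side in a long segment. A sheet is called

- *central* if it is long on all three sides;
- a *corner sheet at $x_i$* if it is long exactly on the two sides at $x_i$; its intersection with the third side, possibly empty, is its *gap*;
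- *terminal* if it is long on exactly one side.

If $c\in L$, put $\alpha_i(L)=L\cap[c,x_i]$. A sheet not containing $c$ meets at most one leg. Hence central and terminal sheets contain $c$, and so do corner sheets with nonempty gaps.

If two sheets are long on a side, neither of the two segments contains the other, since the smaller one would be a piece. So the sheets long on a side are linearly ordered along it, and their initial points and terminal points give the same order.

**Lemma about order.** *The corner sheets at $x_1$ occur in the same order along $[x_1,x_2]$ and $[x_1,x_3]$. There is at most one central sheet. Along $[x_1,x_2]$, the corner sheets at $x_1$ come first, then the central sheet, and then the corner sheets at $x_2$ (terminal sheets are ignored).*

**Proof.** A sheet long on both sides at $x_1$ meets the first leg, so it has the same initial point on these two sides. This proves the first assertion.

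For the rest, let $L$ be long on both sides at $x_1$, and let $L'\ne L$ be long on both sides at $x_2$. It suffices to show that $L$ precedes $L'$ along $[x_1,x_2]$. Suppose that it does not. Since $L$ meets the first leg and $L'$ meets the second, both contain $c$, and
$$\alpha_1(L)\subseteq\alpha_1(L'),\qquad\alpha_2(L')\subseteq\alpha_2(L).$$
By symmetry, we may assume that $\alpha_3(L)\subseteq\alpha_3(L')$. Then the long segment $L\cap[x_1,x_3]$ lies in $L'$ and is a piece, which is absurd. ∎

We say that $L$ *owns* the $i$th leg if $c\in L$ and $\|\alpha_i(L)\|\ge2$. In this case $\alpha_i(L')\subsetneq\alpha_i(L)$ for every other sheet $L'\ni c$, because $\alpha_i(L)$ is not a piece. So each leg has at most one owner. Let $e(L)$ be the number of legs owned by $L$.

**Lemma about legs.**

a) *A central sheet has $e(L)\ge2$.*

b) *The long segment of a terminal sheet has norm at most $e(L)+2$.*

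c) *The gap of a corner sheet has norm at most $e(L)$, with at most one exception, for which the norm is $e(L)+1$. A line is never exceptional.*

**Proof.** a) The sheet cannot be long on a side formed by two legs that it does not own.

b) Let the long segment be $\alpha_1\cup\alpha_2$. Both $\alpha_1$ and $\alpha_2$ lie in sides on which $L$ is not long. So each has norm at most $2$, and at most $1$ if the leg is not owned.

c) Let $L$ be a corner sheet at $x_1$ with a nonempty gap. Then $c\in L$ and $e(L)\ge1$. So $L$ is exceptional only if $e(L)=1$ and $\|\alpha_2\cup\alpha_3\|=2$. The owned leg must be the first one: otherwise $\|\alpha_1\|\le1$, and $L$ would own both other legs. Thus $\alpha_2$ and $\alpha_3$ are pieces, all three $\alpha_i$ have positive length, and $L$ is not a line.

Two exceptional sheets $L,L'$ would own different legs, say the first and the second. By symmetry, assume that $\alpha_3(L)\subseteq\alpha_3(L')$. Since also $\alpha_2(L)\subseteq\alpha_2(L')$, the gap of $L$ is a piece, a contradiction. ∎

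## 4. Tracks and detours

Fix a system of $s$ triangular equations without coefficients and a solution $\varphi$ in $A$. Assume that $k\ge\kappa s+7$.

A *passage* is a pair $(v,L)$, where $v$ is a variable and the sheet $L$ meets $[o,\varphi(v)o]$ in a long segment. We also use this word for the segment itself.

An equation $abc=1$ gives a triangle with vertices $o,\ \varphi(a)o,\ \varphi(ab)o$. Each side is a specified translate of the segment $[o,\varphi(v)o]$ of the corresponding variable, possibly reversed. A *crossing* is an equation together with a sheet long on at least one side of its triangle. Translating the sides back, we see that a terminal, corner or central crossing determines one, two or three passages, respectively (not necessarily distinct). We call these passages *adjacent*.

A *track* is a class of the equivalence relation generated by adjacency. A crossing belongs to the track containing its passages. The sheets of a track lie in one $A$-orbit, so they all cover the same graph $\Gamma$.

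**Lemma about a maximal tree.** *Let $\tau$ be a track in which at most one passage, of norm $3$, is marked. Let $P\subseteq\Gamma$ be a union of at most three pieces. Then $\Gamma$ has a maximal tree $\Theta$ containing $P$ and the images of the marked passage, of the gaps of all corner crossings of $\tau$, and of the passages of all terminal crossings of $\tau$.*

**Proof.** Call the marked passage and the passages of terminal crossings *dead ends*. Let $t$ be the number of central crossings of $\tau$. There are $3s$ legs in all, and these crossings own at least $2t$ of them. By the lemma about legs, all gaps together with any $q$ dead ends have total norm at most
$$\kappa s-2t+2q+1.\tag{$*$}$$
The final $1$ accounts for the marked passage.

Form an auxiliary graph $D$ with two vertices for each passage of $\tau$, one for each end. Whenever a crossing is long on both sides at a vertex of its triangle, join the two corresponding ends by an edge. For each corner crossing, also join the two remaining ends by an edge. The graph $D$ maps to $\Gamma$: edges of the first kind go to points, and edges of the second kind go to the images of gaps (to points, if the gaps are empty).

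The graph $D$ has at most $t+2$ components. Indeed, start with one passage and add crossings one at a time, each sharing a passage with what has already been built. A terminal or corner crossing creates no new component, and a central crossing creates at most one.

For a dead end, we may add to $D$ an edge joining its two ends and map this edge to the image of the dead end. Choose at most $t+1$ dead ends so that, after their edges are added, the two ends of every dead end lie in one component. Let $B\subseteq\Gamma$ be the union of the images of the gaps and of the chosen dead ends.

Let $J$ be the image of any other dead end. By $(*)$ with $q\le t+2$, the graph $B\cup J$ is covered by at most $\kappa s+5$ pieces, so it is a forest by Lemma 2. The path $J$ is reduced, and its endpoints are joined in $B$. Hence $J\subseteq B$.

By $(*)$ with $q\le t+1$, the graph $B\cup P$ is covered by at most $\kappa s+6<k$ pieces. So it is a forest and extends to a maximal tree. ∎

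For a sheet $L$ covering $\Gamma$, the preimage of $\Theta$ in $L$ is a disjoint union of copies of $\Theta$, permuted simply transitively by $A_L$. For a vertex $x\in\mathcal T$, let $\Theta_x$ be the copy containing the point of $L$ nearest to $x$. Define $h_L(x,y)\in A_L$ by $h_L(x,y)\Theta_y=\Theta_x$. Then
$$h_L(x,y)\,h_L(y,z)=h_L(x,z),\qquad h_{aL}(ax,ay)=a\,h_L(x,y)\,a^{-1}.$$
Moreover, $h_L(x,y)=1$ if $L\cap[x,y]$ is empty or maps into $\Theta$.

For a variable $v$, list its passages in $\tau$ as $(v,M_1),\dots,(v,M_l)$, in their order along $[o,\varphi(v)o]$. Put
$$\varphi'(v)=h_{M_1}(o,\varphi(v)o)\cdots h_{M_l}(o,\varphi(v)o)\cdot\varphi(v).$$
Geometrically, each passage of $\tau$ is replaced by a detour through $\Theta$.

**Lemma about detours.** *The assignment $\varphi'$ is a solution. It is congruent to $\varphi$ modulo $N$, and $\varphi'(v)=\varphi(v)$ whenever $\varphi(v)$ is short.*

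**Proof.** Only the first assertion needs proof. Consider an equation and its triangle $x_1x_2x_3$. Let $\nu_{ij}$ be the product of the elements $h_L(x_i,x_j)$ over the crossings in $\tau$ of this equation that are long on $[x_i,x_j]$, taken in order from $x_i$ to $x_j$. By equivariance, the value of the left-hand side of the equation under $\varphi'$ is $\nu_{12}\nu_{23}\nu_{31}$.

Terminal sheets contribute trivial factors, by the choice of $\Theta$. For a corner sheet at $x_1$, we have $h_L(x_2,x_3)=1$, so $h_L(x_1,x_2)=h_L(x_1,x_3)$. By the lemma about order, the corner sheets at $x_i$ therefore contribute the same product $K_i$ on both sides starting at $x_i$, and
$$\nu_{ij}=K_i\,h_C(x_i,x_j)\,K_j^{-1}.$$
Here $C$ is the central sheet; the middle factor is omitted if this equation has no central crossing in $\tau$. Hence $\nu_{12}\nu_{23}\nu_{31}=1$. ∎

## 5. Chains and the proof of the theorem

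**Lemma about one relation.** *Let $\varphi_0$ be a solution in $A$ of a system of $s$ triangular equations without coefficients, where $k\ge\kappa s+7$. Suppose that $\varphi_0(u)\in N$ for a variable $u$. Then there is a solution $\varphi$ with $\varphi(u)=1$ which is congruent to $\varphi_0$ modulo $N$ and agrees with $\varphi_0$ on all variables whose $\varphi_0$-values are short.*

**Proof.** Call a solution *admissible* if it has the last two properties. A *chain* for an admissible solution $\varphi$ is a sequence
$$L_0=\{o\},\ L_1,\ \dots,\ L_n,\ L_{n+1}=\{\varphi(u)o\},$$
in which $L_1,\dots,L_n$ are tiles and consecutive members intersect. If some chain has $n=0$, then $\varphi(u)=1$ by Lemma 1. Suppose that there is no such chain.

Let $d_i$ be the level of $\bar L_i$. We have $d_0=d_{n+1}=0$, $d_1=1$ and $|d_{i+1}-d_i|\le1$. Let $j$ be the largest index such that $d_i=i$ for all $i\le j$. Then $1\le j\le n$, and $d_{j+1}$ is $j-1$ or $j$. Choose an admissible solution and a chain with lexicographically minimal $(n,j)$.

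Put $w=[o,\varphi(u)o]$ and $I_i=L_i\cap w$. By the minimality of $n$, non-consecutive members of the chain are disjoint. The segments $I_1,\dots,I_n$ cover $w$. A minimal subcover, ordered along $w$, again gives a chain. So all these segments are needed, and they occur along $w$ in the given order.

**I.** *We may assume that every sheet long on $w$ belongs to the chain, except possibly one, whose passage has norm $3$.*

Let $M$ be a sheet long on $w$ and not in the chain. Let $i-1$ be the largest index for which $I_{i-1}$ contains the initial point of $M\cap w$. The segment $M\cap w$ is not covered by $I_{i-1}$ and $I_i$, as otherwise its norm would be at most $2$. So $i<n$, the segment contains $I_i$, and $M$ meets $L_{i+1}$. By the minimality of $n$, it does not meet $L_{i+2}$. Thus $\|M\cap w\|=3$. We call $M$ a *rival* of $L_i$.

A tile that has a rival is not long on $w$. A tile cannot have two rivals, because the passage of the later one would be covered by the earlier one and $L_{i+1}$. Replace $L_i$ by its rival for every $i\ne j+1$ for which a rival exists. Since the rival contains $I_i$, we again get a chain. It has the same $n$, and $j$ does not increase because $L_{j+1}$ is unchanged. Only the rival of $L_{j+1}$, if there is one, remains outside the chain.

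**II.** *There is a path $Z$ in $\bar L_j$ from a vertex $a\in\bar L_{j-1}$ to a vertex $b\in\bar L_{j+1}$ which either is trivial or lies in a tile $\bar E$ of level $j-1\ge1$.*

We use facts 2 and 4 of Section 2. If $d_{j+1}=j-1$, then $\bar L_{j-1}$ meets $\bar L_{j+1}$, and we take for $a=b$ a common vertex of the three tiles.

If $d_{j+1}=j$, then some tile $\bar E$ of level $j-1$ meets $\bar L_j$ and $\bar L_{j+1}$, and it also meets $\bar L_{j-1}$. Choose
$$a\in\bar L_{j-1}\cap\bar L_j\cap\bar E,\qquad b\in\bar E\cap\bar L_j\cap\bar L_{j+1},$$
and join these vertices by a reduced path in $\bar E\cap\bar L_j$. For $j=1$, the tile $\bar E$ is the point $\bar o$, so this path is trivial.

By fact 5, the vertices $a$ and $b$ have lifts $\tilde a\in L_{j-1}\cap L_j$ and $\tilde b\in L_j\cap L_{j+1}$.

**III.** *For any chain with minimal $(n,j)$ and any such $Z,\tilde a,\tilde b$, the lift of $Z$ starting at $\tilde a$ does not end at $\tilde b$.*

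Suppose that it does. If $Z$ is trivial, we can delete $L_j$ and reduce $n$. Otherwise the lift lies in a tile $E$ above $\bar E$, which meets $L_{j-1}$ and $L_{j+1}$. Replacing $L_j$ by $E$ reduces $j$.

**IV.** *A detour makes the lift of $Z$ end at the right vertex.*

By III and fact 1, the tile $L_j$ is a sheet, and the lift of $Z$ from $\tilde a$ ends at $h\tilde b$ for some $h\in A_{L_j}\setminus\{1\}$. Identify $\bar L_j$ with $\Gamma=\Gamma_{L_j}$. Write $I_j=[p,p']$, where $p\in L_{j-1}$ and $p'\in L_{j+1}$. Let $P$ be the path in $\Gamma$ consisting of the image of $[p,\tilde a]$, then $Z$, and then the image of $[\tilde b,p']$. Each of these three parts is trivial or a piece. The lift of $P$ from $p$ ends at $hp'$.

Thus $P$ and the image of $I_j$ form an essential closed path. Hence $\|I_j\|\ge k-3\ge3$, and $(u,L_j)$ is a passage. Let $\tau$ be its track. Mark the exceptional passage from I if it belongs to $\tau$. Choose $\Theta\supseteq P$ by the lemma about a maximal tree, and let $\varphi'$ be the admissible solution given by the lemma about detours.

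Put $h_i=h_{L_i}(o,\varphi(u)o)$ if $(u,L_i)\in\tau$, and $h_i=1$ otherwise. The marked passage contributes a trivial factor, so I gives
$$\varphi'(u)=h_1\cdots h_n\,\varphi(u).$$
Since $P\subseteq\Theta$, we have $h_j=h$. Put $L_0'=L_0$ and $L_i'=h_1\cdots h_{i-1}L_i$ for $1\le i\le n+1$. As $h_i$ preserves $L_i$, we have
$$L_i'\cap L_{i+1}'=h_1\cdots h_i\,(L_i\cap L_{i+1})\ne\varnothing.$$
So the $L_i'$ form a chain for $\varphi'$. It has the same image in $\Lambda$ as the old chain, and hence the same $(n,j)$.

Let $g=h_1\cdots h_{j-1}$. The lift of $Z$ starting at $g\tilde a\in L'_{j-1}\cap L'_j$ ends at $gh\tilde b\in L'_j\cap L'_{j+1}$. This contradicts III. ∎

**Proof of the theorem on trees.** Treat each coefficient as a variable with a prescribed short value. Choose arbitrary lifts to $A$ of the values of the other variables.

Suppose that the lifts satisfy the first $i<m$ equations, and let $abc=1$ be the next one. Add two variables $t,u$ and two equations $t=ab$, $u=tc$ to the first $i$ equations. We get a system of $i+2\le m+1$ triangular equations with a solution in $A$ for which $u\in N$.

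By the lemma about one relation, we can arrange that $u=1$ without changing the coefficients or the images in $G$. The new lifts satisfy the first $i+1$ equations, and induction completes the proof. ∎

For $\kappa=3$, this is the first assertion of the theorem in the introduction.

## 6. Exponents and subgroups

**Proof of Corollary 1.** The group $G$ is torsion-free [Gr15]. Consider a solution in $G$ and an equation $x=y^n$. If $y=1$ in $G$, replace the equation by $x=1$ and $y=1$. Otherwise replace it by $xy=t$ and $yx=t$, where $t$ is a new variable. Lift the solution of the resulting triangular system.

In the second case the lifts of $x$ and $y$ commute, so they are powers of an element $c\notin N$. Then $xy^{-n}=c^e\in N$. As $G$ is torsion-free, $e=0$. ∎

The same argument applies in the theorem on trees whenever the edge stabilisers are trivial and $G$ is torsion-free. If the lift of $y$ is hyperbolic, its centraliser is cyclic and nothing changes. If it is elliptic, then $xy^{-n}$ is an elliptic element of $N$, and it is trivial by Lemma 1.

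**Proof of Corollary 2.** a) A product of $g$ commutators is defined by $4g-1$ triangular equations, and the power costs two more. So the solution lifts if $k\ge3(4g+1)+10$. In a free group, $n\ge2g$ implies $z=1$ [DH91].

b) We have one triangular equation and three powers, so $m=7$. In a free group, $x,y,z$ commute [LySch62]. ∎

In the same way, a) extends to torsion-free $C(12g+13)$ quotients of free products by families of lines. The conclusion is then that $z$ is conjugate into a factor, by [IK18] or [Ch18].

**Proof of Corollary 3.** Relators of length at most two are used to eliminate generators. A generator of order at most two goes to $1$ and is replaced by the coefficient $1$. What remains is a system of at most $T(H)$ triangular equations, and a lift of its solution is the required factorisation. An injective homomorphism can factor through a free group only if $H$ is free. ∎

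## 7. Why the coefficient 3 cannot be reduced

Let $m\ge2$ be even. Take a closed surface $S$ glued from an $(m+2)$-gon with all vertices identified, and cut the polygon by diagonals into $m$ triangles. The edges generate $\pi_1S$, and the triangles give $m$ triangular defining relations.

The dual cell decomposition has $m$ vertices of degree three and one face with $3m$ sides. Identify its vertices. We obtain the complex of a one-relator presentation of
$$G\cong\pi_1S*F_{m-1},$$
whose generators are the dual edges and whose relator $r$ has length $3m$.

Each two-letter subword of the cyclic word $r$ describes a corner of the face. At a vertex of degree three, a corner is determined by its two half-edges. Hence no two-letter word occurs twice in the cyclic words $r^{\pm1}$. So $r$ is not a proper power, all pieces are letters, and the presentation satisfies $C(3m)$, and even $C'\!\left(\frac1{3m-1}\right)$.

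The inclusion $\pi_1S\to G$ is a solution of our $m$ equations. A lift of this solution would embed $\pi_1S$ into a free group, which is impossible. This proves the second assertion of the theorem.
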